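\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bo}{\{0,1\}}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\CT}{\mathit{CT}}
\newcommand{\sing}{\mathrm{Singl}}

\title{No short lists with short programs for functions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a total algorithm turns each program $p$ of an optimal G\"odel
numbering into a list containing an equivalent program whose length is within
$\eps(p)$ bits of the minimum. Vereshchagin proved that for infinitely many $p$
the list has at least $2^{|p|-\eps(p)-O(1)}$ elements. We give a short proof of
his theorem in its full form. The hard program is written down directly: it runs
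the members of its own list for as long as the slowest short halting program
runs, and prints the first string that none of them has printed.
\end{abstract}

\section{Results}

All strings are binary, and $|p|$ is the length of $p$. Fix $m\ge0$. By a
\emph{numbering} we mean a partial computable function $\phi(p,x_1,\dots,x_m)$
whose arguments and values are strings. Fixing $p$ gives a function $\phi_p$ of
$m$ variables, for which $p$ is a \emph{$\phi$-program}. Following
Schnorr~\cite{schnorr}, we call $\phi$ an \emph{optimal G\"odel numbering} if
each numbering $\psi$ has a \emph{linearly bounded translator} into $\phi$: a
total computable $t$ such that $\phi_{t(w)}=\psi_w$ and $|t(w)|\le|w|+O(1)$ for
all $w$.

When $m=0$, such a numbering is called a \emph{standard machine} and is denoted
by $U$. Thus for every partial computable $V$ there is a linearly bounded
translator $t$ with $U(t(w))=V(w)$, the two sides being defined for the same $w$.

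A \emph{list} is a finite set of strings, given explicitly. We write
$C_\phi(f)$ for the length of a shortest $\phi$-program for $f$, and
$C_{\phi,L}(f)$ for the length of a shortest one in the list $L$ (infinity if
$L$ has none). For a standard machine and a string $x$ these become $C_U(x)$ and
$C_{U,L}(x)$.

Bauwens, Makhlin, Vereshchagin and Zimand~\cite{bmvz} showed how to compute from
$x$ a list of $O(|x|^2)$ strings that includes a program for $x$ of length
$C_U(x)+O(1)$. Shen asked (see~\cite{v}) whether a total algorithm can still
produce a short list of this kind when it receives only a program for $x$. The
main theorem of Vereshchagin~\cite{v} says that it cannot. We prove that theorem
with $2^{|x|}-1$ in place of the original bound $2^{|x|}-2$.

\begin{theorem}[Vereshchagin]\label{th1}
For every standard machine $U$ and every total computable map $L$ from strings
to lists there is a constant $c$ with the following property. For each $k$ there
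are strings $p$ and $x$ such that
$$
U(p)=x,\qquad k\le|p|\le k+c,\qquad \#L(p)\ge2^{|x|}-1,\qquad C_{U,L(p)}(x)\ge k.
$$
\end{theorem}

The proof in~\cite{v} first reduces the statement to one particular machine. It
then applies the fixed point theorem to a construction in stages, which keeps a
candidate pair for every $k$ and replaces the pair whenever it is spoiled. A
count shows that the supply of candidates suffices, and a separate step secures
$|p|\ge k$. A variant due to Teutsch, described in the same paper, avoids the
fixed point theorem but retains the reduction and the construction. These are
the earlier proofs known to us.\footnote{Our comparisons refer to the arXiv text
of~\cite{v}. We have not seen the full text of the journal version.}

Our proof works directly with the given machine and uses neither stages nor the
fixed point theorem. It consists of one definition, formula~\eqref{eqV} below,
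and one choice, that of a slowest halting program of bounded length. The only
outside fact it needs is that the partial computable functions can be
effectively enumerated.

\begin{corollary}[The answer to Shen's question~\cite{v}]\label{cor}
In the setting of Theorem~\ref{th1}, suppose that for every halting $p$ the list
$L(p)$ contains a program for $U(p)$ of length at most $|U(p)|+\eps(p)$, where
$\eps$ is any function. Then for infinitely many $p$
$$
\#L(p)\ge2^{|U(p)|-1}\ge2^{|p|-\eps(p)-O(1)}.
$$
\end{corollary}

\begin{proof}[Proof of the corollary]
The pairs $p,x$ from the theorem satisfy
$|p|-c\le k\le C_{U,L(p)}(x)\le|x|+\eps(p)$. The list is not empty, so
$\#L(p)\ge\max(1,2^{|x|}-1)\ge2^{|x|-1}$. As $|p|\ge k$, infinitely many
different $p$ occur.
\end{proof}

Since $C_U(x)\le|x|+O(1)$, the conclusion holds in particular for lists that
contain a program of length at most $C_U(U(p))+\eps(p)$.

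The same proof handles functions. For $m>0$, let $\sing_x$ be the function that
maps $(x,\dots,x)$ to $x$ and is undefined elsewhere.

\begin{theorem}[Vereshchagin]\label{th3}
For every optimal G\"odel numbering $\phi$ of functions of $m>0$ variables and
every total computable map $L$ from strings to lists there is a constant $c$
with the following property. For each $k$ there are strings $p$ and $x$ such
that
$$
\phi_p=\sing_x,\quad k\le|p|\le k+c,\quad \#L(p)\ge2^{|x|}-1,\quad
C_{\phi,L(p)}(\sing_x)\ge k.
$$
\end{theorem}

Translating the numbering $x\mapsto\sing_x$ into $\phi$ shows that
$C_\phi(\sing_x)\le|x|+O(1)$. So if
$C_{\phi,L(p)}(\phi_p)\le C_\phi(\phi_p)+\eps(p)$ for all $p$, the calculation
in Corollary~\ref{cor} gives $\#L(p)\ge2^{|p|-\eps(p)-O(1)}$ for infinitely many
$p$. This is the statement in the abstract. Teutsch and Zimand~\cite{tz} had
obtained an exponential bound for lists containing the minimal program in one
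specially built optimal G\"odel numbering, and asked whether some other one
admits lists of quadratic size. As noted in~\cite{v}, the case $\eps=0$ rules
this out.

The last result of~\cite{v} provides a single program that is hard for all
simple total algorithms at once. Encode lists by strings, and fix an optimal
G\"odel numbering $\Phi$ of functions of one variable. The \emph{total
complexity} $\CT(L|p)$ is the least $|r|$ such that $\Phi_r$ is total and
$\Phi_r(p)=L$. Choosing a slowest computation proves this result too.

\begin{theorem}\label{th4}
Let $U$ be a standard machine and $k>n\ge0$. There are strings $p$ and $x=U(p)$
with $|p|\le k+O(1)$ and $C_U(x)=n+O(1)$ such that every list $L$ with
$C_{U,L}(x)<k$ satisfies
$$
\#L\ge2^{\,n-\CT(L|p)-\log(n+1)-O(1)}.
$$
The constants depend only on $U$ and $\Phi$, and the logarithm is binary.
\end{theorem}

The version in~\cite{v} is slightly weaker. It has $\log k$ in place of
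$\log(n+1)$, and it covers the lists with $C_{U,L}(x)<k-1$ and
$\CT(L|p)<k-\log k-O(1)$.

\section{The proofs}

Strings are ordered by length, and lexicographically within each length. Fix an
algorithm computing $U$. If it halts on $q$, we say that $q$ \emph{prints}
$U(q)$ and denote the number of steps by $T(q)$. Let $A_0,A_1,\dots$ be an
effective enumeration of all partial computable maps from strings to lists.

\begin{proof}[Proof of Theorem~\ref{th1}]
For all numbers $e$ and strings $q$ put
\begin{equation}\label{eqV}
V(0^e1q)=
\begin{array}[t]{l}
\text{the first string that no program in }A_e(0^e1q)\\
\text{prints within }T(q)\text{ steps.}
\end{array}
\end{equation}
The function $V$ is partial computable, and $V(0^e1q)$ is defined whenever
$A_e(0^e1q)$ and $T(q)$ are. Take a linearly bounded translator $t$ from $V$
into $U$. The map $w\mapsto L(t(w))\cup\{t(w)\}$ is total and computable, so it
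equals $A_e$ for some $e$. Fix this $e$, and let $b$ be the length of some
halting program.

Given $k$, let $q$ have the largest running time among the halting programs of
length at most $k+b$, and put $p=t(0^e1q)$. Then $|p|\le k+c$, where $c$ does
not depend on $k$. By~\eqref{eqV}, the string $x=U(p)=V(0^e1q)$ is defined, and
\begin{quote}
$x$ is the first string that no program in $L(p)\cup\{p\}$ prints within $T(q)$
steps.
\end{quote}

By the choice of $q$, any program for $x$ of length less than $k$ prints $x$
within $T(q)$ steps, so it lies outside $L(p)\cup\{p\}$. Hence
$C_{U,L(p)}(x)\ge k$ and $|p|\ge k$.

Each of the $2^{|x|}-1$ strings shorter than $x$ is printed by a program in
$L(p)\cup\{p\}$. That program is not $p$, because $p$ prints $x$. Hence
$\#L(p)\ge2^{|x|}-1$.
\end{proof}

\begin{remark}
Although $p$ inspects its own list, the definitions are not circular. The
function $V$ is defined first, for all $e$ at once and without reference to $L$.
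The translator $t$ is chosen next, and the particular $e$ is chosen last.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $U(s)$ be the first value that appears when $\phi_s$ is run on all inputs in
parallel. Then $U$ is partial computable, and every $\phi$-program for $\sing_x$
is a $U$-program for $x$. In particular, $U$ has a halting program.

Define $V$ from this $U$ by~\eqref{eqV}. Consider the numbering
$\psi_w=\sing_{V(w)}$, where $\psi_w$ is nowhere defined if $V(w)$ is undefined,
and let $t$ be a linearly bounded translator from $\psi$ into $\phi$. Then
$U(t(w))=V(w)$, so the preceding proof applies with this $t$. It gives $p=t(w)$
and $x=V(w)$ for some $w$, with the required bounds on $|p|$ and $\#L(p)$.
Finally, $\phi_p=\psi_w=\sing_x$ and
$C_{\phi,L(p)}(\sing_x)\ge C_{U,L(p)}(x)\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
Now we must also wait for the algorithms that produce the lists. We give each
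relevant computation a name of length $k+1$. For $|s|<j$, let
$[s]_j=0^{j-1-|s|}1s$; this $j$-bit string determines $s$. For $k>n$, the set
$W_{k,n}$ consists of the following names $w$, each with a time $\tau(w)$:
\begin{itemize}
\item $w=0[s]_k$, for each $s$ of length less than $k$ that prints an $n$-bit
string. Here $\tau(w)=T(s)$.
\item $w=1[[r]_n]_k$, for each $r$ of length less than $n$ such that $\Phi_r$ is
defined on all strings of length $k+1$. Here $\tau(w)$ is the largest running
time of $\Phi_r$ on those strings.
\item $w=1[0^n]_k$, with $\tau(w)=0$. This name only makes $W_{k,n}$ nonempty.
\end{itemize}
From a name $w$ alone we can compute $k$, $n$ and $\tau(w)$, by decoding it and
running the computations it refers to.

Call a list \emph{small for $r$} if its size is at most $2^{n-1-|r|}/(n+1)$. For
$w\in W_{k,n}$, form a set $B(w)$ as follows. Start with all strings of length
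less than $n-1$. For each $r$ with $|r|<n$, add the members of the list
$\Phi_r(w)$ if this list is computed within $\tau(w)$ steps and is small for
$r$. Then
$$
\#B(w)\le2^{n-1}+\sum_{i<n}2^i\cdot\frac{2^{n-1-i}}{n+1}<2^n.
$$
So we may define $V(w)$ as the first $n$-bit string that no program in $B(w)$
prints within $\tau(w)$ steps. This $V$ is partial computable. Let $t$ be a
linearly bounded translator from $V$ into $U$.

Given $k>n$, choose $w\in W_{k,n}$ with the largest $\tau(w)$, and put $p=t(w)$
and $x=V(w)=U(p)$. Then $|p|\le k+O(1)$ and $C_U(x)\le n+O(1)$. Any program for
$x$ of length less than $k$ has a name in $W_{k,n}$, so it prints $x$ within
$\tau(w)$ steps and lies outside $B(w)$. In particular, $C_U(x)\ge n-1$.

Now let $C_{U,L}(x)<k$. By the previous paragraph $L\not\subseteq B(w)$, and so
$L$ is nonempty. Take a shortest $r$ such that $\Phi_r$ is total and
$\Phi_r(w)=L$. If $L$ were small for $r$, then $\#L\ge1$ would force $|r|<n$.
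Thus $r$ would have a name in $W_{k,n}$, the list $L$ would be computed within
$\tau(w)$ steps, and we would get $L\subseteq B(w)$. Therefore
$$
\#L>2^{\,n-1-\CT(L|w)}/(n+1).
$$
It remains to note that $\CT(L|w)\le\CT(L|p)+O(1)$. Indeed, if $\Phi_u$ is total
and maps $p$ to $L$, then $\Phi_u\circ t$ is total and maps $w$ to $L$, and the
numbering $u\mapsto\Phi_u\circ t$ has a linearly bounded translator into $\Phi$.
\end{proof}

\textbf{Acknowledgments.}
Apart from the small improvements indicated, the statements above are
Vereshchagin's. Several ingredients also come from~\cite{v}: choosing $x$ outside
the outputs of the list, adding $p$ to its own list, the functions $\sing_x$,
and, in Theorem~\ref{th4}, the count of $B(w)$ and the passage from $w$ to $p$.
Testing totality on strings of a single length is done in~\cite{v} and earlier
in~\cite{mmsv}. The use of a slowest halting program as a clock for all short
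programs is the classical busy beaver argument; see~\cite{rado}
and~\cite[Section~1.2]{suv}. Passing the index $e$ as part of the input is the
diagonal device behind Kleene's fixed point theorem~\cite{rogers}. The
contribution of this note is the observation that these last two devices,
combined in~\eqref{eqV}, replace both the construction in stages and the change
of machine.

\end{document}
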